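\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Groth}{{\mathfrak G}}
\newcommand{\Hecke}{{\mathcal H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\bull}{{\scriptscriptstyle\bullet}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\xx}{{\mathbf x}}
\newcommand{\yy}{{\mathbf y}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}

\title{Signs of quiver coefficients from one Schubert variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a chain $E_0\to E_1\to\dots\to E_n$ of maps between vector
bundles of ranks $e_0,\dots,e_n$ on a non-singular variety $X$. An
array $r=\{r_{ij}\}_{0\le i\le j\le n}$ is a set of \emph{rank
conditions} if it lists the ranks of the composed maps in some chain
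of vector spaces of dimensions $r_{ii}=e_i$. The \emph{quiver variety}
$\Omega_r(E_\bull)\subset X$ is the subscheme cut out by the minors of
size $r_{ij}+1$ of the maps $E_i\to E_j$ for $i<j$. Its expected
codimension is
\[ d(r)=\sum_{i<j}(r_{i,j-1}-r_{ij})(r_{i+1,j}-r_{ij}). \]
Extending the cohomological formula of Buch and Fulton \cite{BF}, Buch
\cite[Thm.~4.1]{Bquiver} showed that whenever $\Omega_r(E_\bull)$ has
this codimension,
\begin{equation}\label{E:quiver}
 [\OO_{\Omega_r(E_\bull)}]=\sum_{\mu}c_\mu(r)\prod_{j=1}^n
 G_{\mu_j}(E_j-E_{j-1})\ \in K(X).
\end{equation}
The index $\mu=(\mu_1,\dots,\mu_n)$ is a sequence of partitions, and
$G_\lambda$ is a stable Grothendieck polynomial. The integers
$c_\mu(r)$ are the \emph{quiver coefficients}. Finitely many of them
are non-zero, and they do not change when $r$ is replaced by
$r+1=\{r_{ij}+1\}$. These properties characterize the coefficients,
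and we use nothing else about them.

Knutson, Miller, and Shimozono \cite{KMS} proved that $c_\mu(r)\ge0$
when $\sum|\mu_j|=d(r)$. Buch \cite{Balt} and Miller \cite{Miller}
then proved that $(-1)^{\sum|\mu_j|-d(r)}c_\mu(r)\ge0$ for all $\mu$.
More precisely, the main theorem of \cite{Balt} is the \emph{stable
component formula}, which expresses $c_\mu(r)$ as a cancellation-free
sum over the \emph{KMS-factorizations} of $r$. The purpose of this
paper is to give a short proof of that theorem, for arbitrary rank
conditions.

The earlier proofs start from the \emph{ratio formula} of \cite{KMS},
which writes the quiver class as a quotient of two specialized double
Grothendieck polynomials. Buch transforms the numerator by Yang--Baxter
moves to reach a non-stable component formula, and he stabilizes this
with a theorem on factor sequences. Miller takes a limit of double
ratio formulas, using an analysis of non-reduced pipe dreams. Buch,
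Sottile, and Yong \cite{BSY} deduce the signs from Brion's theorem
\cite{Brion}, but they also need the ratio formula, together with the
properties of its double version from \cite{Balt}. The Thom polynomial
argument of \cite{BFR} is confined to cohomology, and the papers
\cite{KKR,LR} on arbitrary orientations concern the non-stable formula.

Our starting point is that a formula valid for all chains of bundles
can be determined from one well chosen chain. We use a chain on a
smooth subvariety of a flag variety for which the quiver variety
\emph{is} a Schubert variety, and for which the differences
$E_j-E_{j-1}$ involve disjoint sets of tautological line bundles. The
left side of \eqref{E:quiver} then becomes a single Grothendieck
polynomial. We expand it directly in products of stable Grothendieck
polynomials and compare coefficients. The ratio formula, the non-stable
formula, Yang--Baxter moves, and factor sequences all drop out of the
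argument. Besides \eqref{E:quiver}, we use only the classical facts
listed in section~\ref{S:groth}. One of these is Lascoux's theorem on
the expansion of one stable Grothendieck polynomial. As in
\cite{Balt,Miller}, its statement about signs enters only in the last
step.

Several ingredients have precedents. The relation between quiver
varieties and open subsets of Schubert varieties is due to Zelevinsky
\cite{Zel} and Lakshmibai and Magyar \cite{LM}, and the permutation
involved was found in \cite{KMS}. Our test variety is a flag bundle
over a framed quiver moduli space. Reineke \cite[\S6]{Reineke} noted
that the Buch--Fulton formula applies to the universal chain on such a
space, and spaces of this kind are studied as Schubert varieties in
\cite{QSV}. The identity in Proposition~\ref{P:geom} is essentially the
one obtained in \cite{BSY} from the double ratio formula. Proposition
\ref{P:split} is a variant of the splitting formula of \cite{BKTY}, and
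its proof cuts pipe dreams into strips as in
\cite{KMS,Yong,Balt,Miller}. Lemma~\ref{L:kms} is known from
\cite{Balt,Miller}. What we add is a direct proof of each of these
three statements, and the observation that they suffice.

Section~\ref{S:groth} collects the quoted results, and
section~\ref{S:zel} recalls the Zelevinsky permutation. The geometric
step is in section~\ref{S:geom} and the combinatorial steps are in
sections \ref{S:kms} and~\ref{S:split}. The theorem is deduced in
section~\ref{S:signs}. Section~\ref{S:component}, on which nothing else
depends, recovers the non-stable component formula. References to
numbered statements in \cite{Balt} follow its arXiv version.

\section{Grothendieck polynomials}\label{S:groth}

Let $\Hecke$ be the degenerate Hecke algebra. Its generators
$s_1,s_2,\dots$ satisfy the braid relations of the symmetric group
together with $s_i^2=-s_i$. It has a basis of permutations, and we
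write $[w]f$ for the coefficient of $w$ in $f\in\Hecke$. Basis elements
multiply by the rule
\[ uv=(-1)^{\ell(u)+\ell(v)-\ell(u*v)}\,u*v, \]
where the permutation $u*v$ is the \emph{Hecke product} of $u$ and $v$.

We compute Hecke products on words. If $U$ is a word of distinct
letters from a totally ordered set, then $U*s_i$ is obtained by putting
the letters in positions $i$ and $i+1$ in decreasing order. This
defines a right action, which is the Hecke product when $U$ is a
permutation in one-line notation. Every descent position of $v$ is a
descent position of $U*v$. In particular,
\begin{equation}\label{E:drop}
 [w]\,f(1+ys_i)=[w]\,f\qquad\text{if $i$ is not a descent of $w$.}
\end{equation}
The same holds for $(1+ys_i)f$ if $i$ is not a descent of $w^{-1}$.

For $p\ge0$ set
\[ A_p(x)=(1+xs_p)\cdots(1+xs_1),\qquad
   B_p(y)=(1+ys_1)\cdots(1+ys_p). \]
Following Fomin and Kirillov \cite{FK1,FK2} (see also
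\cite[\S2]{BLR}), the \emph{stable Grothendieck polynomial} of
$w\in S_M$ in the variables $\xx=(x_1,\dots,x_l)$ and
$\yy=(y_1,\dots,y_k)$ is
\begin{equation}\label{E:stable}
 G_w(\xx;\yy)=[w]\,B_{M-1}(y_k)\cdots B_{M-1}(y_1)\,
 A_{M-1}(x_1)\cdots A_{M-1}(x_l).
\end{equation}
It is symmetric in $\xx$ and in $\yy$, and it is independent of $M$. We
have $G_{1\times w}=G_w$, where $1\times w$ is obtained from $w$ by
replacing each $s_i$ with $s_{i+1}$. For vector bundles $H$ and $F$,
the class $G_w(H-F)$ is defined by substituting $x_i=1-[H_i]^{-1}$ and
$y_i=1-[L_i]$, where the line bundles $H_i$ and $L_i$ are the formal
summands of $H$ and $F$. It depends only on the class $[H]-[F]$
\cite[\S2]{Bquiver}.

For a partition $\lambda$ one sets $G_\lambda=G_{w_\lambda}$, where
$w_\lambda$ is a Grassmannian permutation of shape $\lambda$. The
lowest term of $G_\lambda(0;\yy)$ is the Schur polynomial of the
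conjugate partition. Hence the polynomials
$G_\lambda(0;y_1,\dots,y_k)$ with $\lambda_1\le k$ are linearly
independent.

\begin{thm}[Buch \cite{BLR}, Lascoux {\cite[Thm.~4]{Lascoux}}]
\label{T:lascoux}
Each permutation $w$ has a unique finite expansion
$G_w=\sum_\lambda c_{w,\lambda}G_\lambda$, valid for any number of
variables. The coefficients are integers, and
$(-1)^{|\lambda|-\ell(w)}c_{w,\lambda}\ge0$.
\end{thm}

Fix a complete flag $V_\bull$ in a vector space $V$ of dimension $N$.
Let $Y$ be the variety of complete flags in $V$, with tautological flag
$F_1\subset\dots\subset F_N=V$. We evaluate polynomials in
$y_1,\dots,y_N$ in $K(Y)$ by setting $y_t=1-[F_t/F_{t-1}]$. Since $Y$
is a tower of projective bundles, the monomials
\begin{equation}\label{E:basis}
 y_1^{\alpha_1}\cdots y_N^{\alpha_N},\qquad 0\le\alpha_t\le N-t,
\end{equation}
form a basis of $K(Y)$. For $w\in S_N$ set
$r_w(p,q)=\#\{k\le p: w(k)\le q\}$, and let $\Omega_w\subset Y$ be the
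subscheme defined by the conditions
\begin{equation}\label{E:schubert}
 \rank(V_q\to V/F_{N-p})\le r_w(p,q)\qquad\text{for all $p,q$.}
\end{equation}

\begin{thm}[\cite{Fulton,LS,FL,FK1}]\label{T:schubert}
The scheme $\Omega_w$ is a Schubert variety of codimension $\ell(w)$.
It is already defined by those conditions \eqref{E:schubert} in which
$p$ is a descent of $w$ and $q$ is a descent of $w^{-1}$. Its class
$[\OO_{\Omega_w}]\in K(Y)$ is represented by the polynomial
\[ P_w=[w]\,B_{N-1}(y_1)\,B_{N-2}(y_2)\cdots B_0(y_N). \]
\end{thm}

The last assertion is usually stated as follows. The Grothendieck
polynomial $\Groth_u=[u]\prod_{t}(1+y_ts_{N-1})\cdots(1+y_ts_t)$
represents the locus where $\rank(F_p\to V/V_{N-q})\le r_u(p,q)$ for
all $p,q$. If $u$ is the conjugate of $w$ by the longest permutation,
then this locus is $\Omega_w$, and the automorphism
$s_i\mapsto s_{N-i}$ shows that $\Groth_u=P_w$.

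\section{The Zelevinsky permutation}\label{S:zel}

Let $r$ be a set of rank conditions. Put $N_i=e_0+\dots+e_i$, with
$N_{-1}=0$ and $N=N_n$, and put $k_i=N-N_i$. Let $I_i$ be the interval
$\{N_{i-1}+1,\dots,N_i\}$, which we also read as an increasing word.
Extend $r$ by $r_{ij}=N_i-N_{j-1}$ for $i>j$ and
$r_{-1,j}=r_{i,n+1}=0$, and define
\[ m_{ij}=r_{ij}-r_{i-1,j}-r_{i,j+1}+r_{i-1,j+1}
   \qquad(0\le i,j\le n). \]
For $i\le j$ this is the multiplicity of the indecomposable chain
supported on $[i,j]$ in a chain of vector spaces with ranks $r$.
Furthermore $m_{j+1,j}=r_{j,j+1}$, and $m_{ij}=0$ for $i>j+1$. So all
$m_{ij}$ are non-negative, and telescoping gives $\sum_j m_{ij}=e_i$
and $\sum_i m_{ij}=e_j$.

There is therefore a unique permutation $z=z(r)\in S_N$ with one-line
notation
\[ z=Z_nZ_{n-1}\cdots Z_0, \]
such that each $Z_j$ is an increasing word of length $e_j$ with
$m_{ij}$ letters from $I_i$, and the letters of each $I_i$ occur in
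increasing order in $z$. All descents of $z$ have the form $N-N_{j-1}$,
all descents of $z^{-1}$ have the form $N_i$, and
\begin{equation}\label{E:zrank}
 r_z(N-N_{j-1},N_i)=r_{ij}\qquad(0\le i,j\le n).
\end{equation}
Thus $z$ is the \emph{conjugate Zelevinsky permutation} of
\cite[\S3]{Balt}. Note that all letters of $Z_{j-1}$ are at most $N_j$.

An inversion of $z$ consists of a letter of some $I_{i+1}$ lying in
$Z_n\cdots Z_j$ and a letter at most $N_i$ lying in $Z_{j-1}$, for a
unique pair $(i,j)$ with $0\le i<n$ and $0<j\le n$. By \eqref{E:zrank}
this pair accounts for $(r_{i+1,j}-r_{ij})(r_{i,j-1}-r_{ij})$
inversions. For $i\ge j$ this number is $e_{i+1}e_{j-1}$. Hence
\begin{equation}\label{E:length}
 \ell(z)=d(r)+\sum_{j=1}^n e_{j-1}k_j.
\end{equation}

\section{A Schubert variety as a quiver variety}\label{S:geom}

Set $\yy_j=(y_t)_{t\in I_j}$ and
$\Delta=\prod_{j=1}^n\prod_{t\in I_{j-1}}y_t^{k_j}$.

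\begin{prop}\label{P:geom}
In $K(Y)$ we have
\[ P_z=\Delta\sum_\mu c_\mu(r)\prod_{j=1}^n G_{\mu_j}(0;\yy_{j-1}). \]
\end{prop}

\begin{proof}
Let $X\subset Y$ be the subscheme where $F_{N_{j-1}}\subset V_{N_j}$
for $1\le j\le n$. Equivalently, $F_t\subset V_{N_j}$ for
$t\in I_{j-1}$. We impose these conditions one at a time, for
$t=1,2,\dots,N_{n-1}$. Each of the resulting loci is a tower of
projective bundles, since the $t$th condition says that the line
$F_t/F_{t-1}$ is chosen in $V_{N_j}/F_{t-1}$ instead of $V/F_{t-1}$.
The $t$th locus has codimension $k_j$ in its predecessor, and it is the
zero scheme there of the map $F_t/F_{t-1}\to V/V_{N_j}$. By the Koszul
complex, this step multiplies the class of the structure sheaf by
$y_t^{k_j}$. So $X$ is a non-singular variety of codimension
$\sum e_{j-1}k_j$, and $[\OO_X]=\Delta$ in $K(Y)$.

On $X$ we have the bundles
\[ E_j=V_{N_j}/F_{N_{j-1}}\qquad(0\le j\le n) \]
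of ranks $e_j$, and the inclusions of the two flags induce a chain
$E_0\to\dots\to E_n$. The class $E_j-E_{j-1}$ is a trivial class minus
the class of $F_{N_{j-1}}/F_{N_{j-2}}$. Therefore
$G_\lambda(E_j-E_{j-1})$ is the restriction of
$G_\lambda(0;\yy_{j-1})$ to $X$.

We claim that $\Omega_r(E_\bull)=\Omega_z$ as schemes. By
Theorem~\ref{T:schubert} and \eqref{E:zrank}, the scheme $\Omega_z$ is
defined by
\[ \rank(V_{N_i}\to V/F_{N_{j-1}})\le r_{ij}\qquad(0\le i,j\le n). \]
For $i\ge j$ we have $r_{ij}=N_i-N_{j-1}$, and the condition says that
$F_{N_{j-1}}\to V/V_{N_i}$ vanishes. This equivalence is
scheme-theoretic, because the two maps have the same cokernel and hence
the same Fitting ideals. So the conditions with $i\ge j$ define $X$.
For $i<j$, the map factors on $X$ as
\[ V_{N_i}\twoheadrightarrow E_i\longrightarrow E_j\hookrightarrow
   V/F_{N_{j-1}}, \]
where the last arrow is the inclusion of a subbundle. Its minors thus
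generate the same ideals as those of $E_i\to E_j$, which proves the
claim.

By \eqref{E:length}, the codimension of $\Omega_z$ in $X$ is $d(r)$, so
\eqref{E:quiver} applies. Push that identity forward from $X$ to $Y$,
using the projection formula and Theorem~\ref{T:schubert}.
\end{proof}

\section{KMS-factorizations}\label{S:kms}

For $1\le j\le n$, let $\delta_j\in S_N$ be obtained from the identity
word by moving the $e_{j-1}$ letters $e_j+1,\dots,e_j+e_{j-1}$ past the
next $k_j$ letters. Then $\ell(\delta_j)=e_{j-1}k_j$ and $\delta_n=1$.
As in \cite[\S6]{Balt}, a \emph{KMS-factorization} for $r$ is a
sequence $(w_1,\dots,w_n)$ with $w_j\in S_{e_{j-1}+e_j}$ such that
\[ w_1*\delta_1*w_2*\delta_2*\dots*w_n*\delta_n=z. \]
By \eqref{E:length}, the corresponding product in $\Hecke$ is then
$\varepsilon(w)\,z$, where
\[ \varepsilon(w)=(-1)^{\ell(w_1)+\dots+\ell(w_n)-d(r)}. \]

This Hecke product has a simple description. Given any permutations
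$w_j\in S_{e_{j-1}+e_j}$, define words $R_j$ and $U_j$ of length $e_j$
by
\begin{equation}\label{E:rec}
 R_0=I_0,\qquad (R_{j-1}I_j)*w_j=R_jU_{j-1},\qquad U_n=R_n.
\end{equation}
By induction on $j$ we have
\[ w_1*\delta_1*\dots*w_j*\delta_j
   =R_j\,I_{j+1}\cdots I_n\,U_{j-1}\cdots U_0, \]
because $\delta_j$ moves $U_{j-1}$ past the larger letters
$I_{j+1}\cdots I_n$. So $(w_1,\dots,w_n)$ is a KMS-factorization if and
only if $U_j=Z_j$ for all $j$.

\begin{lemma}\label{L:kms}
{\rm(a)} If $(w_1,\dots,w_n)$ is a KMS-factorization for $r$, then
$w_j$ has no descent at a position $i$ with $e_j<i<e_j+e_{j-1}$.

{\rm(b)} The map
$(w_1,\dots,w_n)\mapsto(1\times w_1,\dots,1\times w_n)$ is a bijection
from the KMS-factorizations for $r$ to those for $r+1$.
\end{lemma}

\begin{proof}
Every descent of $w_j$ is a descent of
$(R_{j-1}I_j)*w_j=R_jZ_{j-1}$, and $Z_{j-1}$ is increasing. This
proves~(a).

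Passing from $r$ to $r+1$ adds one to $m_{0n}$ and to each $m_{j,j-1}$,
and it leaves the other $m_{ij}$ unchanged. Enlarge the alphabet by a
new smallest letter $\omega_0$ and, for $1\le j\le n$, a new letter
$\omega_j$ immediately after $I_j$. In this alphabet the words attached
to $r+1$ are
\[ I_0^+=\omega_0I_0,\qquad I_j^+=I_j\omega_j,\qquad
   Z_n^+=\omega_0Z_n,\qquad Z_{j-1}^+=Z_{j-1}\omega_j
   \qquad(1\le j\le n). \]
Let $(v_1,\dots,v_n)$ be a KMS-factorization for $r+1$. Under the
action on words, the smallest letter never moves left and the largest
never moves right. Since $z(r+1)$ begins with $\omega_0$, no $v_j$
involves $s_1$. The word $R_{j-1}^+I_j^+$ and its image
$R_j^+Z_{j-1}^+$ under $v_j$ both end with their largest letter
$\omega_j$, so $v_j$ does not involve $s_{e_{j-1}+e_j+1}$ either. Hence
$v_j=1\times w_j$ with $w_j\in S_{e_{j-1}+e_j}$.

For any sequence of the form $v_j=1\times w_j$ with
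$w_j\in S_{e_{j-1}+e_j}$, the recursion \eqref{E:rec} gives
$R_j^+=\omega_0R_j$ and $U_{j-1}^+=U_{j-1}\omega_j$. So $U_j^+=Z_j^+$
for all $j$ if and only if $U_j=Z_j$ for all $j$.
\end{proof}

\section{Splitting the Grothendieck polynomial}\label{S:split}

\begin{prop}\label{P:split}
We have an identity of polynomials
\[ P_z=\Delta\sum_{w}\varepsilon(w)\prod_{j=1}^n G_{w_j}(0;\yy_{j-1}), \]
where $w=(w_1,\dots,w_n)$ runs over the KMS-factorizations for $r$.
\end{prop}

\begin{proof}
Expand the product $\prod_t B_{N-t}(y_t)$ by selecting a subset of the
reflections in each factor. Consider a selection with Hecke product
$z$, and let its reflections act one after another on the identity
word. Let $t\in I_{j-1}$ with $1\le j\le n$, and put $p=N+1-t$. We show
by induction on $t$ that
\begin{itemize}
\item[(i)] just before the $t$th factor acts, the $k_j$ positions
ending at $p$ hold the letters $N_j+1,\dots,N$, in this order;
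\item[(ii)] the last $k_j$ reflections $s_{p-k_j},\dots,s_{p-1}$ of the
$t$th factor are all selected.
\end{itemize}
Statement (i) is clear for $t=1$. Assume that it holds for $t$. No
later factor touches position $p$, so the $t$th factor must leave the
letter $z(p)$ there. This letter belongs to $Z_{j-1}$, so it is at most
$N_j$. If some $s_i$ with $p-k_j\le i<p$ were omitted, then the $t$th
factor would permute the letters in positions $i+1,\dots,p$ among
themselves. These letters all exceed $N_j$, which is a contradiction.
Thus (ii) holds. It follows that the $t$th factor shifts the letters
$N_j+1,\dots,N$ one step to the left, and this implies (i) for $t+1$.

By (ii), the coefficient of $z$ is unchanged if for each
$t\in I_{j-1}$ we replace $B_{N-t}(y_t)$ with
\[ y_t^{k_j}\,B_{N_j-t}(y_t)\,\gamma_t,\qquad\text{where }
   \gamma_t=s_{N_j-t+1}s_{N_j-t+2}\cdots s_{N-t}. \]
The factors with $t\in I_n$ may be dropped by \eqref{E:drop}, because
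$Z_n$ is increasing. Now $\gamma_t$ commutes with $B_{N_j-t'}(y_{t'})$
for all $t'>t$ in $I_{j-1}$, and
$\prod_{t\in I_{j-1}}\gamma_t=\delta_j$. Here all products are taken in
order of increasing $t$. We obtain
\[ P_z=\Delta\cdot[z]\,T_1\delta_1T_2\delta_2\cdots T_n\delta_n,
   \qquad\text{where } T_j=\prod_{t\in I_{j-1}}B_{N_j-t}(y_t). \]
Each $T_j$ is a linear combination of permutations in
$S_{e_{j-1}+e_j}$, so this says that
$P_z=\Delta\sum_w\varepsilon(w)\prod_j[w_j]T_j$.

It remains to identify $[w_j]T_j$. Put $M=e_{j-1}+e_j$. For
$t\in I_{j-1}$, the product $B_{M-1}(y_t)$ equals $B_{N_j-t}(y_t)$
followed by the factors $1+y_ts_i$ with $N_j-t<i<M$. These extra
factors commute with $B_{N_j-t'}(y_{t'})$ for all $t'>t$ in $I_{j-1}$.
Hence $\prod_{t\in I_{j-1}}B_{M-1}(y_t)$ equals $T_j$ followed by
factors $1+y_ts_i$ with $e_j<i<M$. By Lemma~\ref{L:kms}(a) and
\eqref{E:drop}, they do not affect the coefficient of $w_j$. So
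$[w_j]T_j=G_{w_j}(0;\yy_{j-1})$ by \eqref{E:stable}.
\end{proof}

\begin{example}
Let $(e_0,e_1,e_2)=(1,2,1)$, $r_{01}=r_{12}=1$, and $r_{02}=0$. Then
$z=2143$ and $\delta_1=s_3$, and the KMS-factorizations are $(s_1,1)$,
$(1,s_1)$, and $(s_1,s_1)$. The chain of section~\ref{S:geom} is
$V_1\to V_3/F_1\to V/F_3$ on $X=\{F_1\subset V_3\}$. With
$g=G_{s_1}(0;y_1)=y_1$ and $g'=G_{s_1}(0;y_2,y_3)=y_2+y_3-y_2y_3$, the
proposition reads $P_z=y_1(g+g'-gg')$.
\end{example}

\section{Alternating signs of quiver coefficients}\label{S:signs}

Comparing the two propositions gives the stable component formula
\cite[Thm.~8.1]{Balt}.

\begin{thm}\label{T:main}
For all rank conditions $r$ and all sequences of partitions $\mu$,
\begin{equation}\label{E:main}
 c_\mu(r)=\sum_w\varepsilon(w)\,c_{w_1,\mu_1}\cdots c_{w_n,\mu_n},
\end{equation}
where $w$ runs over the KMS-factorizations for $r$. In particular, a
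quiver variety of codimension $d(r)$ has the class
\[ [\OO_{\Omega_r(E_\bull)}]=\sum_w\varepsilon(w)\,
   G_{w_1}(E_1-E_0)\cdots G_{w_n}(E_n-E_{n-1}). \]
\end{thm}

\begin{proof}
Let $b_\mu$ be the difference of the two sides of \eqref{E:main}. Only
finitely many $b_\mu$ are non-zero, so there is an integer $M$ such
that $w_{\mu_j}\in S_M$ for all $j$ whenever $b_\mu\ne0$. The numbers
$b_\mu$ do not change when $r$ is replaced by $r+1$. This follows from
Lemma~\ref{L:kms}(b) and the identities $c_\mu(r+1)=c_\mu(r)$,
$d(r+1)=d(r)$, and $G_{1\times w}=G_w$. We may therefore assume that
$e_i\ge M$ for all $i$.

By Propositions \ref{P:geom} and~\ref{P:split}, the polynomial
\[ \Delta\sum_\mu b_\mu\prod_{j=1}^nG_{\mu_j}(0;\yy_{j-1}) \]
vanishes in $K(Y)$. It does not involve $\yy_n$, and \eqref{E:stable}
shows that its degree in $y_t$ for $t\in I_{j-1}$ is at most
\[ k_j+M\le k_j+e_j=N-N_{j-1}\le N-t. \]
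It is thus a linear combination of the basis monomials \eqref{E:basis},
so it is the zero polynomial. Cancel $\Delta$. Each partition $\mu_j$
that occurs has at most $M\le e_{j-1}$ columns, and the sets of
variables $\yy_{j-1}$ are disjoint. The products
$\prod_jG_{\mu_j}(0;\yy_{j-1})$ are therefore linearly independent, and
all $b_\mu$ vanish.
\end{proof}

Inserting the signs from Theorem~\ref{T:lascoux} into \eqref{E:main},
we obtain \cite[Cor.~8.2]{Balt}.

\begin{cor}\label{C:signs}
Quiver coefficients have alternating signs. More precisely,
\[ (-1)^{|\mu_1|+\dots+|\mu_n|-d(r)}\,c_\mu(r)
   =\sum_w|c_{w_1,\mu_1}\cdots c_{w_n,\mu_n}|, \]
where $w$ runs over the KMS-factorizations for $r$.
\end{cor}

The numbers $|c_{w,\lambda}|$ count paths in Lascoux's transition graph
\cite{Lascoux}. They also count increasing tableaux
\cite[Thm.~1]{BKSTY}.

\section{The non-stable component formula}\label{S:component}

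In \cite{Balt} the stable formula is derived from a formula with
ordinary Grothendieck polynomials. One can also go the other way, by a
telescoping product. In cohomology the equivalence of the two formulas
was shown in \cite{BFR}.

For $w\in S_M$, the double Grothendieck polynomial in
$\xx=(x_1,\dots,x_l)$ and $\yy=(y_1,\dots,y_k)$, with all further
variables set to zero, is given by \cite{FK1,FK2}
\[ \Groth_w(\xx;\yy)=[w]\prod_{t=k}^{1}
   \big((1+y_ts_t)\cdots(1+y_ts_{M-1})\big)
   \prod_{t=1}^{l}\big((1+x_ts_{M-1})\cdots(1+x_ts_t)\big). \]
For $0\le j\le n$ let $a^j_1,\dots,a^j_{e_j}$ be variables. In this
section we set $\xx_j=(1-1/a^j_t)_t$ and $\yy_j=(1-a^j_t)_t$.

\begin{cor}\label{C:component}
With $w$ running over the KMS-factorizations for $r$, we have
\[ \sum_\mu c_\mu(r)\prod_{j=1}^n G_{\mu_j}(\xx_j;\yy_{j-1})
   =\sum_w\varepsilon(w)\prod_{j=1}^n\Groth_{w_j}(\xx_j;\yy_{j-1}). \]
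\end{cor}

\begin{proof}
Let $C_j=A_0(x_1)A_1(x_2)\cdots A_{e_j-1}(x_{e_j})$, formed with the
entries of $\xx_j$. Since $A_p(1-1/a)\,B_p(1-a)=1$, its inverse is
$B_{e_j-1}(y_{e_j})\cdots B_1(y_2)B_0(y_1)$, formed with the entries of
$\yy_j$. In \eqref{E:stable} with $M=e_{j-1}+e_j$, commute the tail
$A_{t-1}(x_t)$ of each $A_{M-1}(x_t)$ to the right end, and the head
$B_{t-1}(y_t)$ of each $B_{M-1}(y_t)$ to the left end. This gives
\[ \sum_{u\in S_M}G_u(\xx_j;\yy_{j-1})\,u
   =C_{j-1}^{-1}\Big(\sum_{u\in S_M}\Groth_u(\xx_j;\yy_{j-1})\,u\Big)C_j. \]
Multiply these identities for $j=1,\dots,n$, inserting $\delta_j$ after
the $j$th one, and take the coefficient of $z$. The element $C_j$
involves only the $s_i$ with $i<e_j$, and $\delta_j$ only those with
$i>e_j$. So they commute, and the inner factors $C_j^{\pm1}$ cancel.
The outer factors $C_0^{-1}$ and $C_n$ may be dropped by \eqref{E:drop}
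and its left-handed version, because $z^{-1}$ has no descents before
$e_0$ and $z$ has none before $e_n$. We conclude that the right side of
the corollary equals
$\sum_w\varepsilon(w)\prod_jG_{w_j}(\xx_j;\yy_{j-1})$. This is the left
side, by Theorem~\ref{T:main}.
\end{proof}

The left side of Corollary~\ref{C:component} is the $K$-theoretic
quiver polynomial. In \cite[Thms.~6.3 and~8.1]{Balt} the same
polynomial is written in its ratio form \cite[Thm.~2.7]{KMS}.

\end{document}
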